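\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}

\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{statement}{Statement}
\newtheorem*{observation}{Observation}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Quantum Bernoulli factory problem for mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose we may draw copies of an unknown state $\sigma$ for as long as we like, provided that we stop with probability one. Which states $F(\sigma)$ can we prepare without any error? For the quantum coin $|p\rangle=\sqrt p|0\rangle+\sqrt{1-p}|1\rangle$, the answer is known when the output is a classical bit or a pure state. We give a necessary and sufficient condition for arbitrary mixed inputs and outputs, in any finite dimensions and under any promise on the input. Besides continuity and a polynomial lower bound, it contains a tangency condition at the points where the rank of the output drops, which is invisible in the known cases. For the quantum coin we make the condition explicit, and we also characterize the states whose cost can have an exponential tail. As an application, the power $\sigma^\alpha/\tr\sigma^\alpha$ of a completely unknown state, with $\alpha>0$, can be prepared exactly if and only if $\alpha\le1$.
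\end{abstract}

\maketitle

\section{Introduction}

A Bernoulli factory turns tosses of a coin of unknown bias $p$ into one toss of a coin of bias exactly $f(p)$. The number of tosses may be random, but it must be finite with probability one. Keane and O'Brien~\cite{KO} proved that a nonconstant $f$ has a factory if and only if it is continuous and polynomially bounded away from $0$ and $1$. Nacu and Peres~\cite{NP} tied factories with exponential tails to real analyticity. Paes Leme and Schneider~\cite{PS} solved the problem for several coins.

Dale, Jennings and Rudolph~\cite{DJR} replaced the input by the quantum coin $|p\rangle=\sqrt p|0\rangle+\sqrt{1-p}|1\rangle$ and kept the output classical. In their setting $f$ may also reach $0$ or $1$ at finitely many interior points, with at most polynomial order of contact.

Jiang, Zhang and Sun~\cite{JZS} made the output quantum as well. They proved that a pure qubit state can be produced from copies of $|p\rangle$ exactly when the ratio of its amplitudes lies in the field $\C(\sqrt{p/(1-p)})$. Liu \emph{et al.}~\cite{Liu} extended this to pure states of several qubits. Hoch \emph{et al.}~\cite{Hoch} treated complex parameters and several unknown pure qubits, and found the least number of copies and the best success probability. Both kinds of quantum factory have been realized in experiments~\cite{Patel,Modular,Roy}.

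These two lines of work deal with opposite extremes. A classical output is a diagonal density matrix, and its theory is governed by continuity and rates of vanishing. A pure output has rank one, and its theory is algebraic. To our knowledge, no characterization was known for the states in between, even for a partly dephased qubit, or for general mixed inputs. The field method of~\cite{JZS,Liu} does not reach them. A pure target must be returned by every branch of a protocol, so one branch can be studied alone. A mixed target may be the sum of infinitely many different branches.

In this paper we solve the general problem. The input is any density matrix from a promised set, on which we assume nothing, and the output is any density matrix. Theorem~\ref{thm:main} characterizes the simulable maps by continuity and by two properties of a single matrix of polynomials. Theorem~\ref{thm:coin} gives the explicit form for the coin $|p\rangle$. Its rank-one case is the theorem of~\cite{JZS,Liu}, and its diagonal case is the theorem of~\cite{DJR}. Theorem~\ref{thm:fast} determines when the number of coins can have an exponential tail.

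The general answer is more than the combination of the two known ones. We exhibit a qubit state that is continuous and polynomially bounded, and for which the outcome of every two-outcome measurement can be simulated from $|p\rangle$, although the state itself cannot. The obstruction is that, where the rank drops, the coherences of a simulable state must have a Taylor expansion of a definite order.

Our proof borrows three ideas. Removing a fixed fraction of the target and iterating is the method of~\cite{KO}, also used in~\cite{DJR}. Mixed inputs are reduced to pure ones by the random purification of Tang, Wright and Zhandry~\cite{TWZ}, in the form given by Girardi, Mele and Lami~\cite{GML}. The sampler is a version of the Bernoulli race~\cite{DHKN}. The main new points are the tangency condition and the fact that it survives the removal step.

Section~II sets up the model. Section~III contains the main theorem and its proof, the algorithm, the case of the quantum coin, examples, and a comparison with the known simulable sets. Section~IV is a summary. Two technical proofs are in the appendices.

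\section{Preliminaries}

Let $\D_m$ be the set of density matrices on $\C^m$. We fix a nonempty set $K\subseteq\D_m$ of possible inputs and a target $F:K\to\D_d$. Several unknown sources are covered by letting $K$ consist of product states.

\begin{definition}
In each step, a \emph{protocol} may take a fresh copy of the input $\sigma$, add constant ancillas, apply a unitary, make a measurement with finitely many outcomes, or discard registers. Its choices may depend on earlier outcomes but not otherwise on $\sigma$. When it halts, it returns a $d$-dimensional register. The map $F$ is \emph{simulable} if there is a protocol that, for every $\sigma\in K$, halts with probability one and returns the state $F(\sigma)$.
\end{definition}

The returned state is averaged over the measurement record, just as the bias of a classical factory is averaged over the tosses. Independent runs give $F(\sigma)^{\otimes n}$ exactly. A heralded protocol in the sense of~\cite{JZS} fits this definition once it is repeated until it succeeds.

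For example, $e^{-p}|p\rangle\langle p|+(1-e^{-p})|0\rangle\langle0|$ is simulable from $|p\rangle$:
\begin{itemize}
\item[1.] Use ancillas to draw $n$ from the Poisson distribution of mean one.
\item[2.] Measure $n$ coins in the computational basis.
\item[3.] If every outcome is $1$, return a fresh coin. Otherwise return $|0\rangle$.
\end{itemize}
The entries of this state are transcendental in $p$, so no protocol with a bounded number of coins produces it, even with postselection.

\begin{definition}
A function $G$ on $K$ is \emph{elementary} if $G(\sigma)=\Phi(\sigma^{\otimes n})$ for some $n$ and some completely positive map $\Phi$. If $\Phi$ does not increase the trace, it is the ``success'' outcome of a two-outcome operation, which we call a \emph{trial} for $G$.
\end{definition}

A trial succeeds with probability $\tr G$ and then has the unnormalized output $G$. Finite sums of elementary functions are elementary, since spare copies can be discarded. If $G$ is elementary, then $cG$ has a trial for every sufficiently small constant $c>0$.

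We describe inputs by their purifications. Put $m'=m$; if all states in $K$ are pure, we may instead put $m'=1$. Let
\[
X=\{x\in\C^{m\times m'}:\ xx^\dagger\in K\},
\]
and write $F(x)$ for $F(xx^\dagger)$. The set $X$ lies in the unit sphere of the inner product $\langle a,x\rangle=\tr a^\dagger x$. A \emph{polynomial} always means a polynomial in the entries of $x$ with complex coefficients, \emph{without complex conjugates}.

Let $R\ge0$ be a $d\times d$ matrix and $Y$ a matrix with $d$ rows. We write $\|Y\|_R$ for the least $c\ge0$ such that $YY^\dagger\le c^2R$, or $\infty$ if there is none. It is finite exactly when the columns of $Y$ lie in the support of $R$. In that case it equals the operator norm $\|R^{-1/2}Y\|$, with the inverse taken on the support. It obeys the triangle inequality and $\|YZ\|_R\le\|Y\|_R\|Z\|$. Also, since $H^2\le\|H\|H$ for $H\ge0$,
\begin{equation}\label{eq:small}
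0\le H\le R\quad\Longrightarrow\quad\|H\|_R\le(\tr H)^{1/2}.
\end{equation}

\begin{definition}
Let $R$ be a positive semidefinite function on $X$. A polynomial matrix $B$ with $d$ rows is \emph{tangent} to $R$ at $a\in X$ if there is a constant matrix $Z$ such that
\[
\|R(x)-B(x)Z\|_{R(x)}\to0\quad\text{as }x\to a .
\]
\end{definition}

All limits are taken within $X$ and include the point $x=a$. Thus tangency implies $B(a)Z=R(a)$. It says that $R=BZ+\sqrt R\,o(1)$: the smaller $R$ is in some direction, the better $BZ$ must approximate it in that direction.

\section{Results for mixed states and discussion}

Our main result is the following.

\begin{theorem}\label{thm:main}
A map $F:K\to\D_d$ is simulable if and only if

(1) $F$ is continuous,

\noindent and there is a polynomial matrix $B$ with $d$ rows such that

(2) $BB^\dagger\le F$ and $\rank B=\rank F$ everywhere on $X$;

(3) $B$ is tangent to $F$ at every point of $X$ where $\rank F$ is not locally constant.

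\noindent Each column of $B$ can be chosen homogeneous.
\end{theorem}

Condition (2) generalizes polynomial boundedness, and it also makes the support of $F$ algebraic. Tangency at the remaining points of $X$ is automatic, for the following reason.

\begin{observation}
Assume (1) and (2). If $F^{-1/2}B$ is continuous at $a$, then $B$ is tangent to $F$ at $a$. Indeed, by (2) we can solve $B(a)Z=F(a)$. Then $\|F-BZ\|_F=\|F^{1/2}-F^{-1/2}BZ\|$ is continuous at $a$ and vanishes there. This applies whenever $\rank F$ is constant near $a$.
\end{observation}

The proof of the theorem uses three lemmas. The first turns protocols into sums of squares.

\begin{lemma}\label{lem:series}
The following are equivalent.

(i) $F$ is simulable.

(ii) $F$ is a countable sum of elementary functions on $K$.

(iii) $F=\sum_jV_jV_j^\dagger$ on $X$ for countably many polynomial matrices $V_j$.

\noindent In (iii), each $V_j$ can be taken to be one homogeneous column.
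\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). A protocol has countably many halting records, and the unnormalized output of each is elementary.

(ii)$\Rightarrow$(iii). Let $|x\rangle=\sum_{i,j}x_{ij}|i\rangle|j\rangle$, whose first marginal is $xx^\dagger$. Compose $\Phi$ with the partial trace and take Kraus operators $A$ of the result. Then $\Phi(\sigma^{\otimes n})$ is a finite sum of terms $vv^\dagger$ with $v=A|x\rangle^{\otimes n}$.

(iii)$\Rightarrow$(ii). Both $X$ and $F$ are invariant under $x\mapsto xU$ for unitary $U$ of size $m'$. We average the positive series term by term over a Haar random $U$. Write a column of $V_j$ as a finite sum $v=\sum_nA_n|x\rangle^{\otimes n}$. The global phase of $U$ removes the cross terms, so the average of $vv^\dagger$ is $\sum_nA_n\Omega_nA_n^\dagger$, where $\Omega_n=\mathbb E\,|xU\rangle\langle xU|^{\otimes n}$. It suffices to show that $\Omega_n$ is elementary.

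If $m'=1$, then $\Omega_n=\sigma^{\otimes n}$. If $m'=m$, we follow~\cite{TWZ,GML}. The operator $\Gamma=\mathbb E\,|U\rangle\langle U|^{\otimes n}$ commutes with $y^{\otimes n}\otimes I$ for every unitary $y$. This is a polynomial identity in $y$, so it holds for every matrix $y$, and then it also holds for $\Gamma^{1/2}$. Hence
\[
\Omega_n=(x^{\otimes n}\otimes I)\Gamma(x^{\otimes n}\otimes I)^\dagger
=\Gamma^{1/2}(\sigma^{\otimes n}\otimes I)\Gamma^{1/2},
\]
which is elementary.

(ii)$\Rightarrow$(i) is proved by the algorithm given after Corollary~\ref{cor:classical}. That argument uses none of the intervening results.
\end{proof}

The second lemma is a polynomial partition of unity. Its proof is in Appendix~A.

\begin{lemma}\label{lem:partition}
For every cover of $X$ by relatively open sets, there are polynomials $q_1,q_2,\dots$ and members $U_1,U_2,\dots$ of the cover, possibly repeated, such that for all $x\in X$,
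\[
\sum_j|q_j(x)|^2=1,\qquad\sum_{j:\,x\in U_j}|q_j(x)|^2\ge\frac12 .
\]
\end{lemma}

The third lemma shows where tangency comes from. We use it in both directions of the theorem.

\begin{lemma}\label{lem:tail}
Let $R$ be a positive semidefinite function on $X$, and let $B$ be a polynomial matrix with $\sup_X\|B\|_R<\infty$. Let $G=\sum_jV_jV_j^\dagger\le R$, where $V_j=BC_j$ for polynomial matrices $C_j$. Suppose that the tails $T_J=\sum_{j>J}V_jV_j^\dagger$ satisfy $\tr T_J\le\tau_J$, where the functions $\tau_J$ are continuous and tend to $0$ pointwise. Then $G$ is continuous, and for each $a\in X$ there is a constant $Z$ with $\|G-BZ\|_R\to0$ as $x\to a$.
\end{lemma}

\begin{proof}
Write $G=BP_J+T_J$, where $P_J=\sum_{j\le J}C_jV_j^\dagger$ is continuous. For every $J$,
\begin{equation}\label{eq:cont}
\limsup_{x\to a}\|G(x)-G(a)\|\le2\tau_J(a).
\end{equation}
So $G$ is continuous.

Put $[Y]=\limsup_{x\to a}\|Y(x)\|_{R(x)}$. We have
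\[
G-BP_J(a)=B\,\bigl(P_J-P_J(a)\bigr)+T_J .
\]
The first term has $[\,\cdot\,]=0$, because $\|B\|_R$ is bounded. By~\eqref{eq:small}, $[T_J]\le\tau_J(a)^{1/2}$. Therefore $\inf_Z[G-BZ]=0$. Now $[\,\cdot\,]$ is a finite seminorm on the finite-dimensional space spanned by $G$ and the functions $BZ$. In the quotient by its null space, the image of $\{BZ\}$ is a closed subspace. So the infimum is attained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} Fix $B$. Call a positive semidefinite function $R$ on $X$ \emph{admissible} if it is continuous, $0<\tr R\le1$, $\sup_X\|B\|_R<\infty$, and $B$ is tangent to $R$ at every point. By the Observation, $F$ is admissible. We prove the following claim.

\emph{For every admissible $R$ there is a countable sum $G$ of terms $VV^\dagger$, with $V$ polynomial, such that $R-G$ is admissible and $\tr(R-G)\le\frac{19}{20}\tr R$ on $X$.}

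Applying the claim repeatedly, starting from $F$, leaves remainders of trace at most $(19/20)^n$. This gives (iii) of Lemma~\ref{lem:series}, so $F$ is simulable.

First we treat one point $a\in X$. Take $Z$ from the tangency at $a$, and put $V=\frac12BZR(a)^{-1/2}$. Then $V(a)=\frac12R(a)^{1/2}$, and
\[
\|V\|_R\le\tfrac12\|R^{1/2}R(a)^{-1/2}\|+\tfrac12\|R-BZ\|_R\,\|R(a)^{-1/2}\|.
\]
The right side tends to $\frac12$ as $x\to a$. Thus $\|V\|_R\le1$ near $a$, and $\|V\|_R$ is bounded on all of $X$ because $\|B\|_R$ is. On the unit sphere,
\[
\Bigl|\frac{1+\langle a,x\rangle}2\Bigr|^2\le1-\frac{\langle x-a,x-a\rangle}4 .
\]
Hence, for large $l$, the polynomial matrix
\[
W_a=\Bigl(\frac{1+\langle a,x\rangle}2\Bigr)^lV
\]
satisfies $W_aW_a^\dagger\le R$ on all of $X$. At $a$ we have $W_aW_a^\dagger=R(a)/4$. So the open set
\[
U_a=\{x\in X:\ \tr W_aW_a^\dagger>\tfrac15\tr R\}
\]
contains $a$.

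Next we glue. Apply Lemma~\ref{lem:partition} to the cover $\{U_a\}$, obtaining polynomials $q_j$ and sets $U_{a_j}$. Put
\[
G=\frac12\sum_j|q_j|^2\,W_{a_j}W_{a_j}^\dagger .
\]
Then $G\le R/2$ and $\tr G\ge\frac12\cdot\frac12\cdot\frac15\tr R=\frac1{20}\tr R$.

It remains to check that $R'=R-G$ is admissible. Each $q_jW_{a_j}$ is $B$ times a polynomial matrix. So Lemma~\ref{lem:tail} applies with $\tau_J=1-\sum_{j\le J}|q_j|^2$, and $R'$ is continuous. From $R/2\le R'\le R$ we get $0<\tr R'\le1$ and $\|\cdot\|_{R'}\le\sqrt2\,\|\cdot\|_R$. In particular $\|B\|_{R'}$ is bounded. At any point $a$, take $Z$ from the tangency to $R$ and $Z'$ from Lemma~\ref{lem:tail}. Then
\[
\|R'-B(Z-Z')\|_{R'}\le\sqrt2\,\bigl(\|R-BZ\|_R+\|G-BZ'\|_R\bigr),
\]
which tends to $0$. This proves the claim.

\emph{Necessity.} By Lemma~\ref{lem:series}, $F=\sum_jG_j$ on $K$ with $G_j$ elementary. The trace of the tail is the continuous function $1-\sum_{j\le J}\tr G_j$. So the estimate~\eqref{eq:cont} holds on $K$ and gives (1).

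Now write $F=\sum_jv_jv_j^\dagger$ on $X$ with homogeneous polynomial columns $v_j$. By Hilbert's basis theorem, the submodule of $\C[x]^d$ generated by all the $v_j$ is generated by $v_1,\dots,v_L$ for some $L$. Let $B=(v_1,\dots,v_L)$. Then $BB^\dagger\le F$, and $v_j=Bc_j$ for polynomial columns $c_j$. The support of $F(x)$ is spanned by the vectors $v_j(x)$, so it equals the range of $B(x)$. This is (2). Finally, Lemma~\ref{lem:tail} with $G=R=F$ and $\tau_J=1-\sum_{j\le J}\|v_j\|^2$ shows that $B$ is tangent to $F$ at every point.
\end{proof}

For classical outputs, condition (3) disappears.

\begin{corollary}\label{cor:classical}
A map $F=\diag(f_1,\dots,f_d)$ on $K$ is simulable if and only if each $f_i$ is continuous and there is a scalar elementary function $g_i\le f_i$ with the same zeros as $f_i$.
\end{corollary}

\begin{proof}
Let $b_i$ be the $i$th row of a matrix $B$ satisfying (2). Then $\|b_i\|^2\le f_i$, with the same zeros. Averaging $\|b_i(xU)\|^2$ over $U$, as in Lemma~\ref{lem:series}, gives $g_i$.

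Conversely, write $g_i=\|b_i\|^2$ with polynomial rows $b_i$. Then $B=b_1\oplus\dots\oplus b_d$ satisfies (2). Given $a$, choose columns $z_i$ with $b_i(a)z_i=f_i(a)$, taking $z_i=0$ if $f_i(a)=0$. With $Z=z_1\oplus\dots\oplus z_d$, the quantity $\|F-BZ\|_F$ is the largest of the numbers $|f_i-b_iz_i|/\sqrt{f_i}$ with $f_i>0$. It tends to $0$.
\end{proof}

\medskip
\noindent\textbf{Algorithm to prepare $F(\sigma)$}

We now prove (ii)$\Rightarrow$(i) of Lemma~\ref{lem:series}. We use the following classical result~\cite[Theorem 1]{NP}: for every $\epsilon>0$ there is a factory that turns a coin of bias $q\in[0,\frac12-\epsilon]$ into a coin of bias $2q$.

Start from an elementary series for $F$. Split each term $G$ into the pieces $2^{-l}G$, $l\ge1$, and list all the pieces as $G_1,G_2,\dots$. Put $s_0=0$ and $s_j=\tr(G_1+\dots+G_j)$. Because of the splitting, $s_j\le1-\epsilon_j$ on $K$ for a constant $\epsilon_j>0$.

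Choose $c_j=2^{-L_j}$ so small that $c_jG_j$ and $c_j(G_1+\dots+G_j)$ both have trials. The success flag of the second trial is a coin of bias $c_js_j$. Doubling it $L_j$ times gives a coin of bias $s_j$, and hence a coin of bias $c_j(1-s_j)$. The protocol starts at stage $j=1$ and repeats these steps with fresh copies:
\begin{itemize}
\item[1.] Toss a fair coin.
\item[2.] On heads, run the trial for $c_jG_j$. If it succeeds, return its output and halt.
\item[3.] On tails, toss the coin of bias $c_j(1-s_j)$. If it shows heads, increase $j$ by one.
\end{itemize}
One pass ends stage $j$ with probability $\frac12c_j(1-s_{j-1})>0$. Once it is reached, stage $j$ therefore has the unnormalized output $G_j/(1-s_{j-1})$, and it leads to stage $j+1$ with probability $(1-s_j)/(1-s_{j-1})$. So stage $j$ is reached with probability $1-s_{j-1}$. The total output is $\sum_jG_j=F$. Its trace is one, so the protocol halts with probability one.

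\medskip
\noindent\textbf{States simulable from the quantum coin}

Now let the input be $|p\rangle$ with $p\in[0,1]$. We use the parameter
\[
t=\frac{\sqrt p}{\sqrt p+\sqrt{1-p}}\in[0,1].
\]
Then $|p\rangle=\nu\,(t|0\rangle+(1-t)|1\rangle)$ with $\nu=(t^2+(1-t)^2)^{-1/2}$. Since $t/(1-t)=\sqrt{p/(1-p)}$, the field of~\cite{JZS} is $\C(t)$.

For a target $\rho:[0,1]\to\D_d$, regarded as a function of $t$, let $r$ be its largest rank. Let $\lambda(t)$ be the $r$th largest eigenvalue of $\rho(t)$, and let $E=\{t:\lambda(t)=0\}$.

\begin{theorem}\label{thm:coin}
The state $\rho$ is simulable from $|p\rangle$ if and only if

(a) $\rho$ is continuous;

(b) $E$ is finite, and $\lambda(t)\ge c\prod_{z\in E}|t-z|^{2k}$ for some $c>0$ and some integer $k\ge1$;

(c) outside $E$, the projector onto the support of $\rho$ agrees with a matrix $\Pi$ with entries in $\C(t)$;

(d) for each $z\in E$ there is a matrix $Q_z$ of polynomials in $t$ with $\|\rho-Q_z\|_\rho\to0$ as $t\to z$.
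\end{theorem}

\begin{proof}
Take $m'=1$, so that $x=e^{i\phi}|p\rangle$. If the columns of $B$ are homogeneous of degrees $n_j$, then $B(x)=\tilde B(t)D(x)$, where $\tilde B(t)=B(t,1-t)$ and $D=\diag\bigl((e^{i\phi}\nu)^{n_j}\bigr)$. Every polynomial matrix in $t$ arises as such a $\tilde B$. Both $D$ and $D^{-1}$ are continuous and bounded on $X$. Thus $\|B\|_\rho$ is bounded if and only if $\|\tilde B\|_\rho$ is. In that case $\|BZ-\tilde BD(a)Z\|_\rho\to0$ as $x\to a$.

Theorem~\ref{thm:main} therefore says that $\rho$ is simulable if and only if (a) holds and some polynomial matrix $\tilde B(t)$ has bounded $\|\tilde B\|_\rho$ and is tangent to $\rho$ at every $t$. Such a $\tilde B$ has the same rank as $\rho$ everywhere, and we can scale it so that $\tilde B\tilde B^\dagger\le\rho$.

\emph{Sufficiency.} The rational matrix $\Pi$ is bounded on $[0,1]\setminus E$. So it has a common denominator $q$ without zeros in $[0,1]$. Let $e(t)=\prod_{z\in E}(t-z)^k$. By (b), for $t\notin E$ and $Y$ with columns in the support of $\rho(t)$,
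\begin{equation}\label{eq:inv}
\|Y\|_\rho\le\frac{\|Y\|}{\sqrt c\,|e(t)|}.
\end{equation}
The polynomial matrix $B_*=eq\Pi$ vanishes on $E$, so $\|B_*\|_\rho$ is bounded. By (a) and~\eqref{eq:inv}, it is tangent to $\rho$ at each $t_0\notin E$, with $Z=\rho(t_0)/(e(t_0)q(t_0))$.

For $z\in E$, condition (d) implies $\Pi Q_z=Q_z$ at the points $t\neq z$ near $z$. This is a rational identity, so it holds for all $t$. Put
\[
B_z=e_zQ_z,\qquad e_z(t)=\prod_{w\in E\setminus\{z\}}\Bigl(\frac{t-w}{z-w}\Bigr)^k .
\]
Then $\|B_z\|_\rho$ is bounded near $z$ by (d), and elsewhere by~\eqref{eq:inv}. Since $e_z(z)=1$, we also have $\|\rho-B_z\|_\rho\to0$ as $t\to z$. Placing $B_*$ and all the $B_z$ side by side gives the required $\tilde B$.

\emph{Necessity.} Let $\Delta(t)$ be the sum of the squared moduli of the $r\times r$ minors of $\tilde B$. It is a nonzero polynomial whose zero set in $[0,1]$ is $E$. It equals the product of the $r$ largest eigenvalues of $\tilde B\tilde B^\dagger\le\rho\le I$. Hence $\Delta\le\lambda$, and (b) follows.

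Let $B_1$ consist of $r$ columns of $\tilde B$ that are independent over $\C(t)$. Outside a finite set, the support projector is $B_1(B_1^\dagger B_1)^{-1}B_1^\dagger$, which is rational because $t$ is real. The projector is continuous outside $E$, so (c) follows. Tangency at $z$ gives (d) with $Q_z=\tilde BZ$.
\end{proof}

We can also say which of these states are cheap. Call a protocol \emph{fast} if the number $N$ of coins it uses satisfies $\Pr(N>n)\le C\gamma^n$, where $C$ and $\gamma<1$ do not depend on $p$. The following quantum version of the Nacu--Peres theorem is proved in Appendix~B.

\begin{theorem}\label{thm:fast}
The state $\rho$ has a fast protocol if and only if it satisfies (c) and extends to a real analytic $\D_d$-valued function of $t$ on an open interval containing $[0,1]$.
\end{theorem}

\medskip
\noindent\textbf{Some examples}

For a qubit, condition (d) concerns a single scalar function.

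\begin{statement}\label{st:qubit}
Let $d=r=2$, and assume (a) and (b). For $z\in E$, choose a basis in which $\rho(z)=|0\rangle\langle0|$. Then (d) holds at $z$ if and only if, for some polynomial $y$,
\[
\rho_{10}/\rho_{00}=y(t)+o\bigl(\sqrt{\det\rho}\,\bigr)\quad\text{as }t\to z .
\]
\end{statement}

\begin{proof}
Let $w=\rho_{10}/\rho_{00}$. For a column $u=(u_0,u_1)^T$ and $t\ne z$ near $z$,
\[
\|u\|_\rho^2=\frac{|u_0|^2}{\rho_{00}}+\frac{\rho_{00}\,|u_1-wu_0|^2}{\det\rho}.
\]
The second column of $\rho$ has norm $\sqrt{\rho_{11}}\to0$, so the second column of $Q_z$ can be taken to be zero. The first column of $\rho$ is $\rho_{00}(1,w)^T$. Thus (d) asks for polynomials $q_0,q_1$ with $q_0(z)=1$ and $wq_0-q_1=o(\sqrt{\det\rho})$. By (b), $\sqrt{\det\rho}\ge c'|t-z|^k$ near $z$. So we may replace $q_1/q_0$ by its Taylor polynomial of degree $k$.
\end{proof}

Consider the partly dephased coin
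\[
\rho_{f,\eta}=\begin{pmatrix}f&\eta\sqrt{f(1-f)}\\ \eta\sqrt{f(1-f)}&1-f\end{pmatrix},
\]
where $f=f(p)\in[0,1]$. The case $\eta=0$ is the problem of~\cite{DJR}, and the case $\eta=1$ is the problem of~\cite{JZS}. All intermediate values of $\eta$ share a third answer.

\begin{statement}\label{st:dephased}
Let $0<\eta<1$, and let $f$ be neither identically $0$ nor identically $1$. Then $\rho_{f,\eta}$ is simulable from $|p\rangle$ if and only if $f$ is continuous and, at each $p_0$ with $f(p_0)\in\{0,1\}$,
\[
f(p)(1-f(p))\sim c\,|p-p_0|^j\quad\text{as }p\to p_0 ,
\]
where $c>0$ and $j$ is a positive integer, divisible by $4$ if $0<p_0<1$.
\end{statement}

\begin{proof}
Condition (a) is the continuity of $f$. Given this, $r=2$ and (c) is trivial. We have $\det\rho=(1-\eta^2)f(1-f)$, so the stated asymptotics imply (b). It remains to compare them with (d) when (b) holds.

By symmetry let $f(p_0)=1$. Put $g=1-f$ and $z=t(p_0)$. Then $\rho_{10}/\rho_{00}\sim\eta\sqrt g$, and $\sqrt{\det\rho}\sim\sqrt{1-\eta^2}\sqrt g$. By Statement~\ref{st:qubit}, (d) holds if and only if $\sqrt g$ is asymptotic to a polynomial in $t$. This means that $\sqrt g\sim c'(t-z)^l$ for some $c'\ne0$ and some integer $l\ge1$. At an interior point, positivity on both sides forces $l$ to be even. There $t-z$ is asymptotic to a multiple of $p-p_0$, so $j=2l$. At an endpoint, $|t-z|\sim|p-p_0|^{1/2}$, so $j=l$.
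\end{proof}

For instance, $f=(2p-1)^4$ is allowed and $f=(2p-1)^2$ is not. The classically simulable function $f=\sqrt p$ is not allowed either. For $f=p^2$, the pure state $\eta=1$ is not simulable~\cite[Statement 2]{JZS}. Yet every $\eta<1$ has a fast protocol by Theorem~\ref{thm:fast}. Indeed, with $p=\sin^2\theta$, the off-diagonal entry is the analytic function $\eta\sin^2\theta\cos\theta\sqrt{1+\sin^2\theta}$, and $\theta$ and $t$ are analytic functions of each other.

Our last example has mixed inputs.

\begin{statement}\label{st:power}
Let $m\ge2$, $K=\D_m$ and $\alpha>0$. The map $F(\sigma)=\sigma^\alpha/\tr\sigma^\alpha$ is simulable if and only if $\alpha\le1$.
\end{statement}

\begin{proof}
The case $\alpha=1$ is trivial. For $\alpha<1$, take $B=x/\sqrt m$. Condition (2) holds because $\sigma\le\sigma^\alpha$ and $\tr\sigma^\alpha\le m$. The matrix $\sigma^{-\alpha/2}x$ is obtained from $x$ by replacing each singular value $s$ with $s^{1-\alpha}$. It is the uniform limit of $(\sigma+\epsilon I)^{-\alpha/2}x$ as $\epsilon\to0$, so it is continuous in $x$. The Observation now gives (3).

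Let $\alpha>1$, and suppose that $F$ is simulable. By restricting to states supported on a fixed two-dimensional subspace, we may assume $m=2$. Let $v$ be a homogeneous column of $B$. By (2) and homogeneity, $\adj(x)v(x)=0$ whenever $\det x=0$. Since $\det x$ is irreducible, $\adj(x)v=\det(x)w$ for a homogeneous polynomial column $w$. Hence $v=xw$.

Take orthonormal bases $u,u_\perp$ and $b,b_\perp$ of $\C^2$, and let
\[
x_\epsilon=\sqrt{1-\epsilon^2}\,ub^\dagger+\epsilon\,u_\perp b_\perp^\dagger .
\]
From $vv^\dagger\le F$ we obtain
\[
\epsilon^2\,|b_\perp^\dagger w(x_\epsilon)|^2=|u_\perp^\dagger v(x_\epsilon)|^2=O(\epsilon^{2\alpha}).
\]
So $b_\perp^\dagger w(ub^\dagger)=0$. In coordinates, $b_0w_1(ub^\dagger)=b_1w_0(ub^\dagger)$, and by homogeneity this holds for all $b\in\C^2$. But $w(ub^\dagger)$ is a polynomial in $\bar b$ alone. Applying $\partial/\partial b_0$ and $\partial/\partial b_1$ gives $w(ub^\dagger)=0$. Thus $B$ vanishes at every pure input, which contradicts (2).
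\end{proof}

The promise matters here. If $K$ is the set of invertible states, then every $\alpha>1$ is simulable too: take $B=(\det x)^kI$ with an integer $k\ge\alpha$.

\medskip
\noindent\textbf{Relations to the known simulable sets}

\emph{Classical input and output.} Let $K$ consist of states $\diag(p,1-p)$. The scalar elementary functions are then the polynomials $\sum_ia_ip^i(1-p)^{n-i}$ with $a_i\ge0$. For $0<p<1$, Corollary~\ref{cor:classical} becomes the criterion of~\cite{KO}.

\emph{Quantum coin, classical output.} Let $\rho=\diag(f,1-f)$, with $f$ continuous and neither identically $0$ nor identically $1$. Condition (c) is trivial, and (d) holds with $Q_z=\rho(z)$. The distances $|t-z|$ and $|p-p(z)|$ are bounded by constant multiples of powers of each other. So (a) and (b) are the ``simple and poly-bounded'' condition of~\cite{DJR}.

\emph{Quantum coin, pure output.} If $r=1$, then $\lambda=1$ and $E$ is empty. Only (c) remains, and it says that the ratios of amplitudes lie in $\C(t)$. This is the theorem of~\cite{JZS} for $d=2$ and of~\cite{Liu} for several qubits.

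Thus condition (d) plays no role in the earlier theorems. It is nevertheless independent of the other three conditions. Take $\rho=\rho_{f,\eta}$ with $f=(2p-1)^2$ and $0<\eta<1$. This state satisfies (a)--(c), but by Statement~\ref{st:dephased} it is not simulable. On the other hand, let $M$ be a measurement operator on $n$ copies, with $0\le M\le I$ and $M\ne0,I$. The function $h=\tr(M\rho^{\otimes n})$ is continuous, and both $h$ and $1-h$ are at least a positive multiple of $\lambda^n$. So a coin of bias $h$ is simulable from $|p\rangle$. Every two-outcome measurement on any number of copies of this state can be simulated exactly, while the state itself cannot.

\section{Summary}

We have characterized the maps between finite-dimensional quantum states that can be realized exactly with an almost surely finite number of copies. They are the continuous maps that dominate the square of a polynomial matrix of the same rank, where this matrix is tangent to the map at the points where the rank drops. The classical, quantum-to-classical and pure quantum-to-quantum criteria are special cases. For the coin $|p\rangle$ we obtained an explicit criterion and identified the states with fast protocols. For general inputs, our proof gives no bound on the degree of the polynomial matrix or on the number of copies. Finding such bounds, for example for the powers in Statement~\ref{st:power}, remains open.

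\appendix

\section{Proof of Lemma~\ref{lem:partition}}

Choose a countable subcover $O_1,O_2,\dots$. For $x$ in the unit sphere of $\C^{m\times m'}$, let $\mu_{l,x}$ be the probability measure on the sphere whose density at $y$, relative to the uniform measure, is proportional to $|1+\langle y,x\rangle|^{2l}$. By unitary invariance, the normalizing constant does not depend on $x$. For a Borel set $A$, the function $x\mapsto\mu_{l,x}(A)$ is therefore a positive semidefinite Hermitian form in the monomials of degree at most $l$. So it is a finite sum of squared moduli of polynomials.

The density has its only maximum at $y=x$. Hence $\mu_{l,x}$ concentrates at $x$ as $l\to\infty$, at a rate that does not depend on $x$. Choose $l_n$ so that
\[
\mu_{l_n,x}\{y:\dist(y,x)\ge1/n\}\le2^{-n-1}.
\]

Given $x\in X$, draw independent points $y_n$ from $\mu_{l_n,x}$ for $n=1,2,\dots$. Stop at the first $n$ for which
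\[
\dist(y_n,X\setminus O_i)\ge1/n
\]
holds for some $i\le n$, and report the least such $i$. The distance to the empty set is taken to be infinite. Let $h_{n,i}(x)$ be the probability of stopping at round $n$ and reporting $i$. It is a product of $n$ functions of the form $\mu_{l,x}(A)$, with sets $A$ that do not depend on $x$. So it is a finite sum of squared moduli of polynomials. List all these polynomials as $q_1,q_2,\dots$, and put $U_j=O_i$ when $q_j$ comes from $h_{n,i}$.

The point $x$ lies in some $O_i$, and $\dist(x,X\setminus O_i)\ge2/n$ for all large $n$. Each such round stops the process with probability at least $\frac12$. So the process stops almost surely, and $\sum_j|q_j(x)|^2=1$.

If the process reports $i$ at round $n$ and $x\notin O_i$, then $\dist(y_n,x)\ge1/n$. The probability that this inequality holds for some $n$ is at most $\sum_{n\ge1}2^{-n-1}=\frac12$. This gives the second assertion.\qed

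\section{Proof of Theorem~\ref{thm:fast}}

\emph{Sufficiency.} We first write $\rho$ as a finite mixture with positive analytic weights.

The module $\{v\in\C[t]^d:\Pi v=v\}$ is free of rank $r$. Let the columns of $S$ be a basis. They are independent at every point $z$. Otherwise $S(z)u=0$ for a constant $u\ne0$, and $Su/(t-z)$ would belong to the module without being a polynomial combination of the basis. Put $S^+=(S^\dagger S)^{-1}S^\dagger$ and $A=S^+\rho\,(S^+)^\dagger$. Then $A$ is analytic and positive semidefinite on an open interval containing $[0,1]$. Moreover $\det A\not\equiv0$, and
\begin{equation}\label{eq:factor}
\rho=SAS^\dagger\quad\text{on }[0,1].
\end{equation}

Suppose that $A(z)$ is singular for some $z\in[0,1]$. After a constant unitary change of basis, the first row and column of $A$ vanish at $z$. The top left entry is nonnegative on both sides of $z$, so it vanishes to at least second order. Thus $A=DA'D$, where $D=\diag(t-z,1,\dots,1)$ and $A'$ is analytic and positive semidefinite. Replace $(S,A)$ by $(SD,A')$. This removes two zeros of $\det A$, counted with multiplicity. After finitely many steps, \eqref{eq:factor} holds with $S$ polynomial and $A$ positive definite on $[0,1]$.

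Choose vectors $u_1,\dots,u_{r^2}$ such that the matrices $u_ju_j^\dagger$ form a basis of the Hermitian matrices and sum to $I$. Any basis of this form can be conjugated to have that sum. Let $P(t)$ be a polynomial matrix uniformly close to $A^{1/2}$ on $[0,1]$. Then $P^{-1}A(P^{-1})^\dagger$ is close to $I$. It equals $\sum_ja_ju_ju_j^\dagger$ with analytic functions $a_j$ close to $1$, hence positive. So $\rho=\sum_ja_jv_jv_j^\dagger$, where $v_j=SPu_j$ is polynomial in $t$.

For $n\ge\deg v_j$, the function $\nu^{2n}v_jv_j^\dagger$ is elementary. After rescaling, there is a constant $c>0$ with
\[
c\rho=\frac1{r^2}\sum_{j=1}^{r^2}b_jG_j ,
\]
where each $G_j$ has a trial and each $b_j:[0,1]\to(0,1)$ is analytic. One round of our protocol picks $j$ uniformly, tosses a coin of bias $b_j$, and on heads runs the trial for $G_j$. A round succeeds with probability $c$ and then returns $\rho$. We repeat rounds until one succeeds.

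It remains to make the $b_j$-coins. A Kraus operator proportional to $(x_0,x_1)\mapsto(2x_0+x_1,\,x_0+x_1)$ sends $|p\rangle$ to a multiple of $(1+t)|0\rangle+|1\rangle$, with success probability bounded away from $0$. Repeating until success and measuring gives a coin of bias
\[
h=\frac{(1+t)^2}{1+(1+t)^2}\in\bigl[\tfrac12,\tfrac45\bigr].
\]
Since $dh/dt>0$, each $b_j$ is an analytic function of $h$. Nacu and Peres proved that an analytic function from a closed subinterval of $(0,1)$ to $(0,1)$ has a classical factory with exponential tails, uniformly on the interval~\cite[Theorem 2 and Proposition 21]{NP}. This gives the $b_j$-coins.

Finally, let $N'$ and the identically distributed independent variables $Y_i\ge0$ have exponential tails. Then so does $Y_1+\dots+Y_{N'}$, with constants that depend only on those of $N'$ and $Y_1$. This follows from a Chernoff bound, as in~\cite[Proposition 12]{NP}. Applying it to the $h$-coins within a round, and then to the rounds, shows that the protocol is fast.

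\emph{Necessity.} Condition (c) follows from Theorem~\ref{thm:coin}. Run the protocol on $\sin\theta|0\rangle+\cos\theta|1\rangle$ for an arbitrary real $\theta$. Let $G_n(\theta)\ge0$ be the unnormalized output on the event that it halts after using exactly $n$ coins. This output is linear in the $n$-fold tensor power of the input density matrix. So, with $\zeta=e^{2i\theta}$, the entries of $\zeta^nG_n$ are polynomials in $\zeta$ of degree at most $2n$. On the arc $\Lambda=\{e^{2i\theta}:0\le\theta\le\pi/2\}$, they are bounded by $C\gamma^{n-1}$ for $n\ge1$.

We use the Bernstein--Walsh inequality~\cite[Theorem 5.5.7]{Ransford} in the following form. For each $\kappa>1$ there is a complex neighborhood of the arc $\Lambda$ on which every polynomial $P$ satisfies $|P|\le\kappa^{\deg P}\max_\Lambda|P|$. Choose $\kappa$ with $\kappa^3\gamma<1$, and shrink the neighborhood so that $|\zeta|^{-1}\le\kappa$ on it. Then $\sum_nG_n$ converges uniformly there.

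The sum is analytic in $\theta$ near $[0,\pi/2]$, and it equals $\rho$ on that interval. It is positive semidefinite for real $\theta$, and it has trace one by the identity theorem. Since $t=\sin\theta/(\sin\theta+\cos\theta)$ is an analytic change of variable near $[0,\pi/2]$, the sum is the required extension.\qed

\begin{thebibliography}{99}

\bibitem{KO} M. S. Keane and G. L. O'Brien, A Bernoulli factory, ACM Trans. Model. Comput. Simul. \textbf{4}, 213 (1994).

\bibitem{NP} \c{S}. Nacu and Y. Peres, Fast simulation of new coins from old, Ann. Appl. Probab. \textbf{15}, 93 (2005).

\bibitem{PS} R. Paes Leme and J. Schneider, Multiparameter Bernoulli factories, arXiv:2202.07216.

\bibitem{DJR} H. Dale, D. Jennings, and T. Rudolph, Provable quantum advantage in randomness processing, Nat. Commun. \textbf{6}, 8203 (2015).

\bibitem{JZS} J. Jiang, J. Zhang, and X. Sun, Quantum-to-quantum Bernoulli factory problem, Phys. Rev. A \textbf{97}, 032303 (2018); arXiv:1712.09817.

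\bibitem{Liu} Y. Liu, J. Jiang, \emph{et al.}, General quantum Bernoulli factory: framework analysis and experiments, arXiv:2002.03076.

\bibitem{Hoch} F. Hoch, T. Giordani, G. Carvacho, N. Spagnolo, and F. Sciarrino, Complexity and multi-functional variants of the quantum-to-quantum Bernoulli factories, arXiv:2512.10810.

\bibitem{Patel} R. B. Patel, T. Rudolph, and G. J. Pryde, An experimental quantum Bernoulli factory, arXiv:1807.04297.

\bibitem{Modular} F. Hoch \emph{et al.}, Modular quantum-to-quantum Bernoulli factory in an integrated photonic processor, arXiv:2410.06204.

\bibitem{Roy} T. Roy, Experimental quantum Bernoulli factories via Bell-basis measurements, arXiv:2602.06193.

\bibitem{TWZ} E. Tang, J. Wright, and M. Zhandry, Conjugate queries can help, arXiv:2510.07622.

\bibitem{GML} F. Girardi, F. A. Mele, and L. Lami, Random purification channel made simple, arXiv:2511.23451.

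\bibitem{DHKN} S. Dughmi, J. Hartline, R. Kleinberg, and R. Niazadeh, Bernoulli factories and black-box reductions in mechanism design, arXiv:1703.04143.

\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).

\end{thebibliography}

\end{document}
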